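\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{NEUTRINO EXCHANGE AND THE ENERGY OF STARS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of many body neutrino exchange is bounded, to all orders in the
matter potential and with explicit constants, for a static body of any shape
and polarization. Neutrinos may be massless, Dirac or Majorana, with any
mixing. For a neutron star the bound is below $10^{-20}$ of the stellar mass.
For a massless or Majorana neutrino in a potential $V$ the energy is shown to
be $-\int V^4d^3x/24\pi^2$, up to an error which is bounded uniformly in the
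neutrino mass. The relative error is below $10^{-8}$ for a smooth model of a
neutron star. The large volume limit is also found for Dirac masses and mixing.
These forces impose no lower bound on the neutrino mass.
\end{abstract}

\section{Introduction}

\subsection{The energy paradox}

Exchange of neutrino pairs produces a long range force~\cite{fs}, and one
neutrino loop can connect many particles. Let a star have radius $R$, and let
neutrinos feel in it a potential of size $\mu\sim G_Fn$. The $k$-body
contribution to its energy scales as $(\mu R)^k/R$. In a neutron star
$\mu\approx20$~eV and $\mu R\approx10^{12}$. Fischbach~\cite{fi} found that the
eight body term alone exceeds the stellar mass. He inferred that every neutrino
must be heavier than about 0.4~eV.

Smirnov's review~\cite{sm} describes two answers. One is Pauli
blocking~\cite{sv} by the sea of trapped neutrinos~\cite{loeb}. The other is
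resummation of the series~\cite{agp}. The review points out that this
resummation relies on a shift of the energy variable, which is not available in
a finite, non-uniform star. That case is the subject of the present paper.

\subsection{Previous answers}

Later work has established the following.

\begin{itemize}
\item Kachelriess~\cite{ka} reconsidered the uniform medium. Abada, P\`ene and
Rodr\'{\i}guez-Quintero~\cite{apr} treated one space dimension, a flat border
and a uniform ball.

\item Kiers and Tytgat~\cite{kt} summed the orders $k\ge4$ numerically for a
massless neutrino and a uniform ball with $\mu R\le100$. Their values approach
$-\mu^4R^3/18\pi$.

\item Arafune and Mimura~\cite{am} obtained this value analytically, with
relative error $O(1/R)$. They replaced the exact propagator by that of an
infinite medium, and did not bound the error of the replacement.

\item Gravejat, Hainzl, Lewin and S\'er\'e~\cite{ghls} bounded rigorously the
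higher orders for a massive fermion with vector coupling. Their bound has an
unspecified constant and diverges as $1/m^2$ for $m\to0$. Slowly varying scalar
and magnetic fields are treated in~\cite{ll}.
\end{itemize}

The calculations for finite stars thus concern massless neutrinos and special
profiles. The mass bound has continued to be defended~\cite{fi18,fi22}. One
argument is that any cancellation would have to be universal, independent of
the details of the star~\cite{fi18}. We prove such a universal statement.

\subsection{Results}

Let $W$ be the sum of all terms of fourth and higher order in the potential.
This is the quantity studied in~\cite{kt,am}, and it is defined in sect.~2.1.
The potential of the flavor $\ell$ is
$U_\ell(x)=V_\ell(x)-\vec\sigma\cdot\vec A_\ell(x)$, where $\vec A_\ell$
describes polarization and steady motion of the medium. We assume that
$U={\rm diag}(U_\ell)$ vanishes outside a bounded open set $\Omega$ of volume
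$|\Omega|$, and that its matrix norm is at most $\mu$. Put
\be
N=\|U\|^2=\int\tr U^2\,d^3x,\qquad
\kappa=\sup_h\frac{\|\delta_hU\|^2}{|h|\,\|U\|^2},\qquad
\delta_hU(x)=U(x+h)-U(x).
\ee
We assume $\kappa<\infty$. This allows jumps: a uniform ball has
$\kappa=3/2R$. In general $\kappa\le2\|\nabla U\|/\|U\|$.

\medskip\noindent{\bf A. Any body, any neutrinos.}
For any Dirac or Majorana mass matrix with largest mass $m\ge0$,
\be
|W|\le\mu^2N\left[0.3+\frac1{8\pi^2}\ln\Big(1+\frac{\kappa+m}{\mu}\Big)\right].
\label{A}
\ee

\noindent{\bf B. Value of the energy.}
Take one neutrino, massless or with any Majorana mass, and $\vec A=0$. If
$|V(x)-V(y)|\le L|x-y|$ with $L\le\mu^2$, then
\be
\left|W+\frac1{24\pi^2}\int V^4d^3x\right|\le(2\mu^2L+65L^2)\,|\Omega|.
\label{B}
\ee
Let instead $V=\mu u(x/R)$, where $|u|\le1$ and $u$ has bounded gradient away
from finitely many smooth closed surfaces, among them the border of the star.
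Then for large $\mu R$
\be
\left|W+\frac1{24\pi^2}\int V^4d^3x\right|\le C\mu^3R^2,
\label{B2}
\ee
where $C$ depends only on $u$.

\medskip\noindent{\bf C. Large volume.}
In the setting of A, dilate the potential to $U(x/\lambda)$. Then
$W/\lambda^3\to\int w(U(x))\,d^3x$ as $\lambda\to\infty$, where $w$ is the
corresponding energy density of a uniform medium. For one Dirac neutrino and
$\vec A=0$,
\be
w=-\frac{V^4}{192\pi^2}-\frac1{\pi^2}\int_0^\infty dk\,
\Big(k^2+\frac{V^2}4\Big)\Big(\frac{|V|}2-\sqrt{k^2+m^2}\Big)_+ .
\label{C}
\ee

Statement A is proved in sect.~3, and B and C in sect.~4. The use of imaginary
frequencies together with trace norm inequalities follows~\cite{ghls}. The
comparison with a locally uniform medium is the idea of~\cite{am}. The main
additional ingredients are two inequalities, (\ref{key}) and (\ref{low}). They
control the low frequencies, where the series diverges, and need no mass gap.

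\section{Refraction and the energy of a star}

\subsection{Effective Hamiltonian}

As in all the papers on the paradox cited above, matter is a static background
and neutrinos are treated at one loop. The one-particle Hamiltonian is
\be
H=D+\cU(x),\qquad D=\tau_3\,\vec\sigma\cdot\vec p+\cM .
\ee
The matrices $\tau_i$ act on the two chiralities. The constant Hermitian mass
matrix $\cM$ has norm $m$, commutes with $\vec\sigma$ and anticommutes with
$\tau_3$, so $D^2=p^2+\cM^2$. There are two cases.

1. Dirac or massless neutrinos: $\cU=U\oplus0$, and the spectrum has the weight
$\eta=1$.

2. Majorana neutrinos: $\cU=U\oplus U^c$ with
$U^c_\ell=-V_\ell-\vec\sigma\cdot\vec A_\ell$, and $\eta=1/2$.

\noindent In both cases $\eta\int\tr\cU^2=N$. Sterile states are included by
setting $U_\ell=0$.

The energy is formally $-\frac\eta2\Tr(|H|-|D|)$~\cite{schw}. We use
\[
-\frac{|E|}2=\frac1\pi\int_0^\infty d\omega
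\left[\omega\im\frac1{E-i\omega}-1\right]
\]
and introduce
\be
S=(H-i\omega)^{-1},\qquad G=(D-i\omega)^{-1},\qquad K=\cU G .
\ee
Since $SK=G-S$, we have the exact identity $S=G-GK+GK^2-GK^3+SK^4$. The terms
up to third order contain the ordinary two and three body potentials. The
paradox does not concern them. The rest, and its part of order $k$, are
\be
Q(\omega)=\eta\,\omega\im\Tr SK^4,\qquad
Q_k(\omega)=(-1)^k\eta\,\omega\im\Tr GK^k .
\label{Q}
\ee

The fourth order is only conditionally convergent, as in the scattering of
light by light. We fix it by a Pauli--Villars regulator which conserves lepton
number. For each flavor the regulator has the Hamiltonian
$\tau_3\vec\sigma\cdot(\vec p-\vec A_\ell)+V_\ell+M\tau_1$ and the weight $1/2$.
Thus
\be
W=\lim_{M\to\infty}\frac1\pi\int_0^\infty
\left[Q(\omega)-Q_4^{\rm reg}(\omega)\right]d\omega .
\label{W}
\ee
The higher orders of the regulator are $O(1/M)$ and have been omitted. Nothing
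is assumed about a neutrino sea, since the exact propagator $S$ already
contains it.

\subsection{Propagators}

Let $g=(p^2+\omega^2)^{-1/2}$. For $q>3$,
\be
\int\frac{d^3p}{(2\pi)^3}\,g^q=c_q\,\omega^{3-q},\qquad
c_{7/2}<0.089,\quad c_4=\frac1{8\pi},\quad c_5=\frac1{6\pi^2},
\ee
and $c_q$ decreases with $q$. Write $\|K\|_{(q)}^q=\Tr(K^\dagger K)^{q/2}$.
The Kato--Seiler--Simon inequality~\cite{simon} states that
\[
\|f(x)g(p)\|_{(q)}^q\le(2\pi)^{-3}\int\tr|f|^q\,d^3x\int|g|^q\,d^3p,
\qquad q\ge2 .
\]
Its proof, by interpolation between $q=2$ and $q=\infty$, is the same for a
matrix $f$. Now $G$ equals $g$ times an operator of norm at most one. Therefore
\be
\eta\,\|K\|_{(q)}^q\le\eta\,\|\cU g\|_{(q)}^q\le c_q\,\omega^{3-q}\mu^{q-2}N .
\label{kss}
\ee

For a massless neutrino in a constant potential $V$ the propagator is
\be
G_z(\vec r\,)=\left[z+\Big(z+\frac ir\Big)\vec\sigma\cdot\hat r\right]
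\frac{e^{izr}}{4\pi r},\qquad z=i\omega-V .
\label{Gz}
\ee
At $V=0$ its matrix norm is $Y(r)=(2\omega+1/r)e^{-\omega r}/4\pi r$. The
Fourier transform of $Y$ at $p=\omega\tan\theta$ is
$g\,(2\cos\theta+\theta/\sin\theta)$. This is at most $3g$, because
$\theta/\sin\theta\le2/(1+\cos\theta)\le2-\cos\theta$. Hence the $k$-fold
convolution satisfies
\be
Y^{*k}(r)\le3^kc_4\,\omega^{3-k},\qquad k\ge4 .
\label{conv}
\ee
We also need the moments
\be
\int Y r^{1/2}d^3r=\frac{2\sqrt\pi}{\omega^{3/2}},\qquad
\int Y r\,d^3r=\frac5{\omega^2},\qquad
\int Y r^2d^3r=\frac{14}{\omega^3}.
\label{mom}
\ee
Finally, let a closed loop have vertices $x_i$ and links $h_l$. Any two
vertices are joined by two arcs, so the triangle inequality gives
\be
\|\delta_{x_i-x_j}U\|\le\frac12\sum_l\|\delta_{h_l}U\| .
\label{arc}
\ee

\section{Upper bound on the energy}

\subsection{All orders at once}

For every $\omega>0$ and $3<q\le4$,
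\be
|Q(\omega)|\le c_q\,\omega^{3-q}\mu^{q-2}N .
\label{key}
\ee

To prove this, note that $S$ and $G$ both have the form
$\frac i{2\omega}(1-\text{unitary})$. Consequently $\|S\|\le1/\omega$, and also
$\|SK\|=\|G-S\|\le1/\omega$, however large $K$ is. Take the polar decomposition
$K=PO$, with $P=(KK^\dagger)^{1/2}$, and put $t=4-q$. The inequality
$P^{2t}\le tP^2+1-t$ gives
\[
SP^{2t}S^\dagger\le t\,SK(SK)^\dagger+(1-t)SS^\dagger\le\omega^{-2}.
\]
Now write $SK^4=(SP^t)(P^{1-t}O)K^3$ and apply H\"older's inequality for
traces, with $(1-t)/q+3/q=1$. It gives $|\Tr SK^4|\le\|K\|_{(q)}^q/\omega$, and
(\ref{key}) follows from (\ref{kss}).

For $q<4$ the bound is integrable at $\omega=0$. This removes the infrared
problem.

\subsection{The four body term}

At high frequency we use $SK^4=GK^4-SK^5$. By (\ref{kss}),
\be
|Q-Q_4|\le c_5\,\mu^3N/\omega^2 .
\label{five}
\ee
We show that the fourth order obeys
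\be
|Q_4|\le\mu^2N\left[\frac{5m}{8\pi\omega^2}
+\frac{86\,\kappa^{1/2}}{\omega^{3/2}}\right].
\label{box}
\ee

Replace the five propagators in $\Tr GK^4$, one at a time, by the massless
propagator $G_0$. The difference $G-G_0=-G\cM G_0$ equals $g$ times an operator
of norm at most $m/\omega$. H\"older's inequality and (\ref{kss}) with $q=4$
bound the total change by the first term of (\ref{box}).

The massless loop has five links and four potentials, at $x_1,\dots,x_4$. It
vanishes if all four potentials are evaluated at $x_1$. Indeed, in each flavor
and chirality it is then the fourth order term of
$\int d^3p\,\tr[\pm\vec\sigma\cdot(\vec p-\vec A)+V-i\omega]^{-1}$, with
constant $V$ and $\vec A$. The terms with $\vec A$ are total derivatives in
$\vec p$ of functions which fall as $p^{-4}$. The term $V^4$ vanishes because
\be
\int d^3p\,\tr(\vec\sigma\cdot\vec p-i\omega)^{-n}
=4\pi\int_{-\infty}^{\infty}\frac{p^2dp}{(p-i\omega)^n}=0,\qquad n\ge4 .
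\label{zero}
\ee

It remains to move the three potentials at $x_2,x_3,x_4$ to $x_1$, one at a
time. Integrate over $x_1$ at fixed links. By the Schwarz inequality, each move
costs at most $\mu^2\|U\|\,\|\delta_{x_i-x_1}U\|\prod_lY(h_l)$, the weight
$\eta$ included. Apply (\ref{arc}), and bound the four links without a
difference by (\ref{conv}). The massless $|Q_4|$ is then at most
\[
\omega\cdot3\cdot\frac52\,\mu^2\|U\|\,\frac{81}{8\pi\omega}
\int Y(h)\,\|\delta_hU\|\,d^3h\le86\,\mu^2N\kappa^{1/2}\omega^{-3/2},
\]
where (\ref{mom}) was used. This proves (\ref{box}).

\subsection{The regulator}

The limit (\ref{W}) exists and equals
\be
W=-\frac1{24\pi^2}\sum_\ell\int V_\ell^4\,d^3x
+\frac1\pi\int_0^\infty Q(\omega)\,d\omega .
\label{master}
\ee

To see this, put $\omega=Ms$. The function $MQ_4^{\rm reg}(Ms)$ is bounded
uniformly in $M$ and $s$, by (\ref{kss}) with $\omega^2+M^2$ in place of
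$\omega^2$. For $M\ge\kappa$ it is $O(s^{-3/2})$ at large $s$, by the proof of
(\ref{box}). So the limit may be taken under the integral over $s$.

At fixed $s$ the four potentials are integrated against an integrable kernel of
width $1/M$. Translations are continuous in $L^4$, so in the limit all four
may be taken at one point. The terms with $\vec A$ are again total derivatives.
The coefficient of $\int V_\ell^4$ in $Q_4^{\rm reg}$ becomes
\[
\frac\omega{4!}\im\int\frac{d^3p}{(2\pi)^3}\,
\partial_z^4\frac{2z}{p^2+M^2-z^2}\bigg|_{z=i\omega}
=-\frac{\omega\,\phi''''(\omega)}{48\pi},\qquad
\phi=\omega\sqrt{\omega^2+M^2}.
\]
Since $\int_0^\infty\omega\phi''''d\omega=[\omega\phi'''-\phi'']_0^\infty=-2$,
we get (\ref{master}).

\subsection{Proof of the bound}

Put $\Lambda=10^8(\mu+\kappa+m)$. In units of $\mu^2N$, the integral of $|Q|$
has three parts.

(i) For $\omega<\mu$, (\ref{key}) with $q=7/2$ gives $2c_{7/2}<0.178$.

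(ii) For $\mu<\omega<\Lambda$, (\ref{key}) with $q=4$ gives at most
$0.733+\frac1{8\pi}\ln(1+\frac{\kappa+m}\mu)$.

(iii) For $\omega>\Lambda$, (\ref{five}) and (\ref{box}) give less than
$0.018$.

\noindent In the same units the first term of (\ref{master}) is at most
$1/48\pi^2$ in modulus. As $0.929/\pi+1/48\pi^2<0.3$, statement A follows.

\section{Energy of the neutrino sea}

The first term of (\ref{master}) is the energy of a degenerate gas with the
local Fermi momentum $|V(x)|$. To prove B we show that $\int|Q|\,d\omega$ is
small.

\subsection{The Majorana mass drops out}

For one Majorana neutrino $H=\tau_3H_W+m\tau_1$, where
$H_W=\vec\sigma\cdot\vec p+V(x)$. Hence $H^2=H_W^2+m^2$ for every profile. This
is the identity behind Anderson's theorem on dirty
superconductors~\cite{and}. The trace of $S$ over chirality is
$2i\omega(H_W^2+\omega'^2)^{-1}$, with $\omega'^2=\omega^2+m^2$. This holds for
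every strength of $V$, and so also after the first orders are subtracted. It
follows that $Q(\omega)=(\omega/\omega')^2Q_{m=0}(\omega')$, and
\be
\int_0^\infty Q\,d\omega=\int_m^\infty
\sqrt{1-\frac{m^2}{\omega'^2}}\;Q_{m=0}(\omega')\,d\omega' .
\ee
It is therefore enough to bound $\int|Q_{m=0}|$. In sects.~4.2--4.6 we take
$H=H_W$ on two component spinors, and $\|V\|^2=\int V^2$.

\subsection{High frequencies}

For $\omega\ge6\mu$ the series $Q=\sum_{k\ge4}Q_k$ converges. The loop $Q_k$
has $k+1$ links and contains the product of $V_i=V(x_i)$. By (\ref{zero}) we
may subtract $\frac1k\sum V_i^k$ from this product. Expand the difference
around the mean of the $V_i$. The constant and linear terms cancel, and the
Taylor remainder gives
\[
\Big|\prod_iV_i-\frac1k\sum_iV_i^k\Big|
\le\frac{k-1}k\,\mu^{k-2}\sum_{i<j}(V_i-V_j)^2 .
\]
By (\ref{arc}),
$\|\delta_{x_i-x_j}V\|^2\le\frac{k+1}4\sum_l\|\delta_{h_l}V\|^2$. There are
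$k(k-1)/2$ pairs and $k+1$ links, and the spin trace gives a factor 2. Using
(\ref{conv}) we find
\be
|Q_k|\le\frac{(k^2-1)^2}{32\pi}\,3^k\mu^{k-2}\omega^{4-k}
\int Y(h)\,\|\delta_hV\|^2d^3h .
\label{high}
\ee

\subsection{Comparison with a uniform medium}

Let $\langle X\rangle_y$ be the spin trace of the kernel of $X$ at coinciding
points. We define it as the limit of expectation values in smooth radial
functions which tend to $\delta^3(x-y)$. It preserves operator inequalities,
and $\int\langle X\rangle_y\,d^3y=\Tr X$ for $X$ of trace class. Put
\be
a(y,\omega)=\left\langle\frac1{H^2+\omega^2}-\frac1{p^2+\omega^2}
\right\rangle_y-\frac{V(y)^2}{2\pi\omega}.
\ee
By (\ref{Gz}), $a=0$ for a constant potential. We claim that
\be
Q=\int\omega^2a\,d^3y+\Delta,\qquad
\Delta=\frac{\omega^2}{8\pi^2}\int\|\delta_hV\|^2\,
\frac{e^{-2\omega|h|}}{|h|^2}\,d^3h .
\label{split}
\ee

Take the imaginary part of $SK^4=S-G+GK-GK^2+GK^3$, and use
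$\im S=\omega/(H^2+\omega^2)$. The last three terms are evaluated as follows.

(i) From (\ref{Gz}),
\be
\tr G_z(\vec r\,)G_z(-\vec r\,)=\frac{(1-2izr)\,e^{2izr}}{8\pi^2r^4}.
\label{back}
\ee
At $z=i\omega$ this is real, and it stays real after radial smoothing of the
propagators. Thus $\langle\im GK\rangle_y=0$.

(ii) Every term of $\im GK^2$ contains a factor $\im G=\omega g^2$. It is of
trace class, by H\"older's inequality with exponents $2,4,4$ and the compact
support of $V$. The kernel of $G^2$ is
$(1-\omega r-\omega r\,\vec\sigma\cdot\hat r)e^{-\omega r}/4\pi r$. Hence
\[
\omega\Tr\im GK^2=\omega^2\iint V(x)V(y)\,
\frac{e^{-2\omega|x-y|}}{4\pi^2|x-y|^2}\,d^3x\,d^3y
=\frac\omega{2\pi}\int V^2-\Delta .
\]

(iii) $\Tr GK^3$ is a triangle with the links $G^2,G,G$. The only imaginary
part of its spin trace is the triple product of the three sides, which is zero.

\noindent This proves (\ref{split}). Note that
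\be
0\le\Delta\le B/8\pi\qquad\text{if}\qquad\|\delta_hV\|^2\le B|h| .
\label{Delta}
\ee

Now fix a point $y$ near which $V$ has bounded gradient. Put
$z=i\omega-V(y)$ and $\delta V(x)=V(x)-V(y)$. Then exactly
\[
S=G_z-G_z\,\delta V\,G_z+G_z\,\delta V\,S\,\delta V\,G_z .
\]
For the second term we use (\ref{back}). With $\beta=2V(y)r$, the imaginary
part of its numerator is
$[\beta\cos\beta-(1+2\omega r)\sin\beta]e^{-2\omega r}$. The modulus of this is
at most $2|\beta|(1+\omega r)e^{-2\omega r}$. The third term is a matrix
element of $S$ between $\xi(x)=\delta V(x)G_z(x-y)$ and the similar function
$\tilde\xi$ built from $G_z^\dagger$. Since $\|S\|\le1/\omega$, we obtain, with
$r=|x-y|$,
\begin{align}
\omega^2|a|&\le\frac{\omega|V(y)|}{2\pi^2}\int|\delta V|\,(1+\omega r)\,
\frac{e^{-2\omega r}}{r^3}\,d^3x+\|\xi\|^2,\label{loc}\\
\|\xi\|^2=\|\tilde\xi\|^2&=\frac1{8\pi^2}\int\delta V^2
\left[2V(y)^2+\omega^2+\Big(\omega+\frac1r\Big)^2\right]
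\frac{e^{-2\omega r}}{r^2}\,d^3x .\label{xi}
\end{align}
The smoothing is removed by dominated convergence, because $\delta V=O(r)$.

\subsection{Low frequencies}

Inside the star (\ref{loc}) is too weak as $\omega\to0$. There we use
positivity. For $\omega<T$ and every real $E$,
\[
0\le\omega^2\left[\frac1{E^2+\omega^2}-\frac1{E^2+T^2}\right]
\le\frac43(T^2-\omega^2)\left[\frac1{E^2+T^2}-\frac1{E^2+4T^2}\right].
\]
Substitute $H$ for $E$ and apply $\langle\cdot\rangle_y$. The first bracket
becomes $a(\omega)-a(T)+b(\omega)-b(T)$, where
$b(\omega)=(V(y)^2-\omega^2)/2\pi\omega$. The same inequalities hold with
$a=0$, as the constant potential shows. Two numbers in an interval $[0,X]$
differ by at most $X$. Therefore
\[
\omega^2|a(\omega)-a(T)|\le\frac43(T^2-\omega^2)
\left[\frac{V(y)^2+2T^2}{4\pi T}+|a(T)|+|a(2T)|\right].
\]
Let $T\le\mu$, and suppose that $\omega^2|a|\le\epsilon(\omega)$ on
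$[T,6\mu]$, with $\epsilon$ non-increasing. Integration gives
\be
\int_0^{6\mu}\omega^2|a|\,d\omega\le\frac2{9\pi}T^2(\mu^2+2T^2)
+\frac{13}9\,T\epsilon(T)+\int_T^{6\mu}\epsilon\,d\omega .
\label{low}
\ee
The value of $T$ may depend on $y$.

Outside the star $V(y)=0$, and (\ref{loc}) can be integrated directly:
\be
\int_0^\infty\omega^2|a|\,d\omega\le
\frac3{16\pi^2}\int\frac{V(x)^2}{|x-y|^5}\,d^3x .
\label{out}
\ee

\subsection{A smooth star}

Let $V$ have the Lipschitz constant $L\le\mu^2$. There are four contributions
to $\int|Q|\,d\omega$.

(i) High frequencies. Insert $\|\delta_hV\|^2\le L^2|\Omega|\,|h|^2$ in
(\ref{high}), and use $(k^2-1)^2\le2k^3(k-2)$. Then
\[
\int_{6\mu}^\infty|Q|\,d\omega\le\frac{63}{16\pi}L^2|\Omega|
\sum_{k\ge4}k^32^{3-k}=\frac{63\cdot161}{16\pi}L^2|\Omega|<202L^2|\Omega| .
\]

(ii) The term $\Delta$. We may take $B=2\mu L|\Omega|$ in (\ref{Delta}). The
integral up to $6\mu$ is at most $1.5\,\mu^2L|\Omega|/\pi$.

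(iii) Points inside. From $|\delta V|\le Lr$ and (\ref{loc}),
\be
\epsilon(\omega)=\frac{3\mu L}{2\pi}
+\frac{L^2}{4\pi}\Big(\frac{\mu^2}{\omega^3}+\frac3\omega\Big).
\label{eps}
\ee
Choose $T=\sqrt L$. In units of $\mu^2L/\pi$, the three terms of (\ref{low})
are at most $2/3$, $65/18$ and $9+\frac18+\frac34\ln6$. The contribution of
$\Omega$ is below $14.8\,\mu^2L|\Omega|/\pi$.

(iv) Points outside. Let $d(x)$ be the distance of $x\in\Omega$ from the
border, so that $|V(x)|\le Ld(x)$. The integral of (\ref{out}) over
$y\notin\Omega$ is at most
$\frac3{8\pi}\int V^2/d^2\le\frac3{8\pi}L^2|\Omega|$.

\noindent Adding these and dividing by $\pi$ gives (\ref{B}).

\subsection{A sharp border}

Now let $d(y)$ be the distance from the surfaces on which $V$ may jump. The set
$\{d<t\}$ has volume at most $CR^2t$ for $t\le R$. Here and below $C$ depends
only on $u$. We have
\[
|\delta V|\le Lr+2\mu\,\Theta(r-d(y)),\qquad L=C\mu/R,\qquad
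\|\delta_hV\|^2\le C\mu^2R^2|h| ,
\]
where $\Theta$ is the step function. By (\ref{high}), (\ref{mom}) and
(\ref{Delta}), the high frequencies and $\Delta$ contribute at most
$C\mu^3R^2$. The points $y$ fall into three regions.

(i) Inside, $d\ge1/\mu$. For $\omega\le6\mu$, (\ref{loc}) is bounded by twice
(\ref{eps}) plus $C\mu^4e^{-2\omega d}/\omega$. Choose
$T=\max\{\sqrt L,\ \mu(\mu d)^{-3/4}\}$, so that $Td\ge(\mu d)^{1/4}$. Then
(\ref{low}) is at most $C[\mu^2L+\mu^4(\mu d)^{-3/2}]$. The volume integral of
this is at most $C\mu^3R^2$.

(ii) The layers $d<1/\mu$. Choose $T=\mu$, so that only
$\mu\le\omega\le6\mu$ is needed. The first term of (\ref{loc}) is at most
$C\mu^3[1+\ln(1/\mu d)]$. In place of the second we use the sharper bound
$\omega\|\tilde\xi\|\,\|S\xi\|$. By (\ref{xi}),
$\|\tilde\xi\|^2\le C\mu^2/d$. Since $S=(1-SV)G$ and $|\xi|\le C\mu Y$,
\[
\|S\xi\|\le2\|G\xi\|\le C\mu\,[Y^{*4}(0)]^{1/2}\le C\mu^{1/2}.
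\]
So (\ref{low}) is at most $C\mu^4(\mu d)^{-1/2}$. Its integral over the layers
is at most $C\mu^3R^2$.

(iii) Outside, $d\ge1/\mu$. In (\ref{out}) we have
$|x-y|\ge\max\{1/\mu,d(x)\}$. The contribution is at most
$\frac3{8\pi}\int V^2\min\{\mu^2,d^{-2}\}\,d^3x\le C\mu^3R^2$.

\noindent This proves (\ref{B2}). For a uniform ball it gives
\be
W=-\frac{\mu^4R^3}{18\pi}\left[1+O\Big(\frac1{\mu R}\Big)\right].
\ee
The formula of~\cite{kt,am} is thus proved, with the rate proposed
in~\cite{am}, and it holds for every Majorana mass.

\subsection{Dirac masses and mixing}

We return to the general Hamiltonian and prove C. A dilation multiplies $N$ by
$\lambda^3$ and divides $\kappa$ by $\lambda$. For $\lambda\ge1$, the bounds
(\ref{key}), (\ref{five}) and (\ref{box}) therefore give an integrable majorant
of $Q/\lambda^3$ which does not depend on $\lambda$. It suffices to find the
limit at fixed $\omega$.

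Write $SK^4=(G\cU)^2S(\cU G)^2$. Its density at $y$ is a matrix element of $S$
between two functions bounded by ${\rm const}\cdot(Y*Y)(x-y)$ and supported in
the star. Here we use that the massive kernel is at most a constant times $Y$.
By (\ref{conv}), $Y*Y$ is square integrable. The density is thus bounded, and
it falls exponentially away from the star.

Put $y=\lambda y_0$. For almost every $y_0$ the potential $U(y_0+x/\lambda)$
tends to $U(y_0)$, boundedly and locally in measure. Then $S$ converges
strongly, and the two functions converge in $L^2$. So the density tends to that
of the uniform medium. Dominated convergence and (\ref{master}) give the limit
in C, with
\be
w=-\sum_\ell\frac{V_\ell^4}{24\pi^2}+\frac\eta\pi\int_0^\infty d\omega\,
\omega\im\int\frac{d^3p}{(2\pi)^3}\tr SK^4 ,
\label{w}
\ee
where $S$ and $K$ are taken at constant $U$.

For one Dirac neutrino put $v=V/2$. The levels are
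$v\pm\sqrt{(k+v)^2+m^2}$, with $k=\pm|\vec p\,|$. The energy is even in $v$, and
we take $v>0$. Up to a term independent of $V$,
\[
\im\int\frac{d^3p}{(2\pi)^3}\tr S=\frac1\pi\im f(i\omega-v),\qquad
f(z)=\frac{z\,(v^2+z^2-m^2)}{\sqrt{m^2-z^2}} .
\]
Cut the frequency integral at $\Lambda$. Before the subtraction of the first
orders it equals $-\pi^{-2}\im\int(z+v)f\,dz$, taken from $-v$ to
$-v+i\Lambda$. Deform the path to $-v\to0\to i\Lambda\to-v+i\Lambda$.

(i) The first segment runs just above the real axis. It contributes only where
$z<-m$, and gives the integral term of (\ref{C}). This term vanishes for $v<m$,
so the subtraction does not affect it.

(ii) The second segment gives a cubic polynomial in $v$, which the subtraction
removes.

(iii) On the third segment $f=i(z^2+v^2-m^2/2)+O(z^{-2})$. After the
subtraction it leaves $7v^4/12\pi^2=7V^4/192\pi^2$ as $\Lambda\to\infty$.

\noindent Adding the first term of (\ref{w}) gives (\ref{C}). For $m\to0$ it
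reduces to $-V^4/24\pi^2$, in agreement with B.

\section{Is a neutrino mass needed?}

Take $R=10$~km, so that $|\Omega|=5.5\cdot10^{32}$~eV$^{-3}$. The mass of the
star is about $1.6\cdot10^{66}$~eV.

1. Statement A does not require an averaged density. One may take for $U$ the
sum of the potentials of individual particles of finite size, with any fixed
positions and mean spins. The generous values $\mu=1$~keV and
$\kappa+m\le100$~GeV allow for such structure. For three active flavors
$N\le6\mu^2|\Omega|$, and (\ref{A}) gives
\be
|W|<2\cdot10^{45}~{\rm eV}.
\ee
The eight body term quoted in~\cite{fi18} is $5\cdot10^{77}$~eV. Single terms
are therefore no guide to the sum. As stressed in~\cite{apr,kt}, the complete
sum includes repeated scattering on the same particle.

2. For the averaged profile $V=-\mu(1-r^2/R^2)$ one has $L=2\mu/R$ and
$\int V^4=\frac{128}{1155}\mu^4|\Omega|$. At $\mu=20$~eV, (\ref{B}) gives for
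each massless or Majorana species
\be
W=-\frac{16\,\mu^4|\Omega|}{3465\,\pi^2}\,(1+\varepsilon)
\approx-4\cdot10^{34}~{\rm eV},\qquad|\varepsilon|<10^{-8}.
\ee
The potential of neutrons is the same for all active flavors, so in this
example the mass eigenstates contribute separately.

3. The coefficient of $\int V^4$ refers to the regulator of sect.~2.1. Physics
at short distances may add a contact term quartic in $U$. Such a term is
proportional to the volume and has no bearing on the paradox.

\section{Conclusion}

1. The many body neutrino energy of a static body obeys the bound (\ref{A}).
It holds for every shape, polarization, mass spectrum and mixing. Up to a
logarithm of the roughness and of the largest mass, it is of order $\mu^4$
times the volume. The large parameter $\mu R$ does not enter. The lower bound
$m_\nu\gtrsim0.4$~eV of~\cite{fi,fi18,fi22} therefore does not follow from the
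existence of neutron stars or white dwarfs.

\medskip\noindent
2. For massless and Majorana neutrinos the energy is that of a local degenerate
sea, with the error bounds (\ref{B}) and (\ref{B2}). The two answers to the
paradox described in~\cite{sm} are thus connected: in a finite, non-uniform
star the resummed series gives the energy of the sea. A Majorana mass leaves
the leading term unchanged, while a Dirac mass modifies it according to
(\ref{C}).

\medskip\noindent
3. For Dirac masses and flavor dependent potentials we have obtained the bound
and the large volume limit, but no rate of convergence. Recoil of the matter
particles and higher loops lie outside the approximation in which the paradox
was posed, and have not been considered.

\end{document}
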